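\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,hyperref}

\title[Fibrations of rank five and quadratic points]{Fibrations of rank five over global function fields and quadratic points on quartic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cor}{Cor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\subsection*{Abstract}
Over every global function field of odd characteristic, we prove a fibration theorem for rational points on pencils with five degenerate fibres, when these fibres are split by the residues of a Brauer class of order two. There is no condition on the constant field. As a consequence, the Brauer--Manin obstruction used by Navone, Santicola, Shaw and Zhang is the only obstruction to the existence, and to the approximation, of quadratic points on quartic del Pezzo surfaces over these fields. The proof covers an intersection of three quadrics in $\PP^9$ by auxiliary quartic del Pezzo surfaces.

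\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\pi\colon V\to\PP^1$ be a fibration over a global field $k$. If the Brauer--Manin set of $V$ is non-empty, must some fibre over a $k$-point have points everywhere locally? The difficulty of this question grows with the \textbf{rank} of $\pi$, the sum of the degrees of the closed points with non-split fibre. Here a scheme over a field is \textbf{split} if it has a geometrically integral open subscheme.

Rank five is the case which governs quadratic points on a quartic del Pezzo surface $X\subset\PP^4$. Such a point exists exactly when some quadric containing $X$ contains a rational line. The lines on these quadrics form a fourfold $\G\to\PP^1$ with five degenerate fibres. Creutz and Viray \cite{CV25} over $\Q$, and Navone, Santicola, Shaw and Zhang \cite{NSSZ} over $\F_p(t)$, used a Brauer--Manin obstruction on $\G$ to construct surfaces with no quadratic points. We show that over function fields this obstruction is the only one, as part of a theorem which allows arbitrary fibres.

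Let $m\in\PP^1$ be a closed point and let $\epsilon\in k(m)^\times$. We say that the fibre $V_m$ has \textbf{type $\epsilon$} if it becomes split over $k(m)(\sqrt\epsilon)$, and $\epsilon$ is a square in the function field of each of its components of odd multiplicity. The basic example is a geometrically reduced fibre with two geometric components, conjugate over $k(m)(\sqrt\epsilon)$.

\begin{theorem}\label{thm:main}
Let $k$ be a global function field of odd characteristic. Let $V$ be a smooth, projective, geometrically integral $k$-variety, and let $\pi\colon V\to\PP^1$ have smooth, geometrically integral generic fibre. Suppose that every non-split fibre $V_m$ lies over a separable closed point and has some type $\epsilon_m$. Suppose that either the rank is at most $4$, or the rank is $5$ and
\[
\prod_m N_{k(m)/k}(\epsilon_m)\in k^{\times2}.
\]
Then the adelic points of the smooth fibres $V_x$, for $x\in\PP^1(k)$, come arbitrarily close to every point of $V(\A_k)^{\Br}$.
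\end{theorem}

The condition on the norms is Faddeev's reciprocity law, so it is automatic when the $\epsilon_m$ are the residues of a Brauer class. The same proof therefore gives the following case of Colliot-Th\'el\`ene's conjecture on rationally connected varieties.

\begin{corollary}\label{cor:SB}
Let $k$ be as above. Let $\beta\in\Br(k(x))[2]$ be ramified only at separable closed points, of total degree at most $5$. Let $V\to\PP^1$ be a smooth projective model of a Severi--Brauer variety with class $\beta$. Then $V(k)$ is dense in $V(\A_k)^{\Br}$. If $\beta$ is ramified at no more than one closed point, then $V(k)$ is dense in $V(\A_k)$.
\end{corollary}

\begin{corollary}\label{cor:dP4}
Let $X$ be a quartic del Pezzo surface over a global function field $k$ of odd characteristic. Then $\G(k)$ is dense in $\G(\A_k)^{\Br}$. In particular, $X$ has a point over a quadratic extension if and only if $\G(\A_k)^{\Br}\neq\varnothing$. This is always the case if the characteristic polynomial of $X$ is irreducible.
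\end{corollary}

Most earlier work concerns number fields. There Corollary~\ref{cor:SB} follows, in any rank, from Schinzel's hypothesis \cite{CTSD94}, and Creutz and Viray \cite{CV23} used this to obtain conditional results on quadratic points. Unconditionally, the fibration method is available in rank at most $2$ and in various cases of rank $3$ \cite{HW16,HWW22}. Additive combinatorics treats higher ranks when the degenerate fibres lie over rational points of $\PP^1_\Q$ \cite{BMS14,HW16}. In rank five the closest result is that of Salberger and Skorobogatov \cite{SS91} on conic bundles. A conic bundle with five degenerate fibres always has a rational point, so the question there is one of approximation. The class $\beta$ in Corollary~\ref{cor:SB} has index $4$ in general, and then existence is the main problem.

The descent method of Colliot-Th\'el\`ene and Sansuc \cite{CTS87}, in the form used by Harpaz and Wittenberg \cite{HW16}, reduces Theorem~\ref{thm:main} to the arithmetic of an intersection $W$ of three quadrics in ten variables. The $C_2$ property of $k$ needs thirteen variables, as does the recent theorem of Kim and Yeon \cite{KY26} on smooth systems over $\Q$. Instead, we show that one of the quadrics containing $W$ is hyperbolic. Its maximal linear subspaces cut out quartic del Pezzo surfaces on $W$, and we apply Tian's theorem \cite{Tia25} to a well-chosen one. We then pass from one rational point to approximation by projecting from tangent spaces. Both devices are classical for two quadrics; see \cite{CTSSD87,HB18,CT24}.

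We do not obtain these results unconditionally over number fields. Over totally imaginary fields they follow from the finiteness of Tate--Shafarevich groups of Jacobians of genus $2$ (Theorem~\ref{thm:nf}).

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the results we quote and introduces a strong form of weak approximation, called (P). Section~\ref{sec:W} defines $W$ and states that it satisfies (P). This is reduced to the existence of one rational point in Section~\ref{sec:approx}, and the point is found in Section~\ref{sec:exist}. The results above are deduced in Section~\ref{sec:proof}. Section~\ref{sec:limits} discusses number fields and the limits of the construction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Until Section~\ref{sec:limits}, $k$ is a global function field of odd characteristic. For a place $\nu$ we write $k_\nu$ and $\OO_\nu$ for the completion and its valuation ring. ``Almost all'' means all but finitely many. If $Y$ is smooth and projective, $Y(\A_k)^{\Br}$ is the set of adelic points $(P_\nu)$ with $\sum_\nu\inv_\nu\mathcal A(P_\nu)=0$ for all $\mathcal A\in\Br Y$.

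We use two consequences of the implicit function theorem without comment. Smooth morphisms are open on $k_\nu$-points. If $Y$ is smooth and geometrically integral, then every non-empty open subset of $Y(k_\nu)$ is Zariski dense.

\subsection{Intersections of two quadrics}
The \textbf{characteristic polynomial} of a pencil of quadratic forms is its determinant, viewed as a binary form. The pencil defines a smooth complete intersection exactly when this form is separable \cite[Proposition~2.1]{Rei72}.

\begin{lemma}[{\cite[Lemma~1.11]{CTSSD87}}]\label{lem:integral}
Suppose that, over $\bar k$, every non-zero member of a pencil of quadratic forms has rank at least $3$, and some member has rank at least $5$. Then the pencil defines a geometrically integral complete intersection.
\end{lemma}

\begin{theorem}[Tian]\label{thm:Tian}
Let $Y\subset\PP^n_k$ be a smooth complete intersection of two quadrics with $Y(\A_k)\ne\varnothing$.
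\begin{enumerate}[label=(\arabic*)]
\item If $n=4$ and the characteristic polynomial is irreducible, then $Y(k)$ is Zariski dense in $Y$.
\item If $n=6$, then $Y(k)\neq\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is proved in \cite{Tia17}, for all $n\ge5$. In (1), irreducibility implies that every class in $\Br Y$ of $2$-power order is constant; see \cite[\S3.4]{Wit07} or \cite[\S3]{VAV14}. By \cite[Theorem~1.4]{Tia25}, a geometrically rational surface over $k$ with an adelic point orthogonal to these classes has a zero-cycle of odd degree. By the theorems of Amer--Brumer and Springer \cite{Bru78,Spr52}, an intersection of two quadrics with such a cycle has a rational point. Finally, a quartic del Pezzo surface with a rational point is unirational \cite{Man86,Pie12}.
\end{proof}

\subsection{Large families of local conditions}
Let $Y\subset\PP^n_k$ be a geometrically integral projective variety, with smooth locus $Y_{\rm sm}$, and let $Z\subset Y$ be closed. A point of $Y(k_\nu)$ \textbf{avoids $Z$ modulo $\nu$} if its reduction lies outside the closure of $Z$ in $\PP^n_{\OO_\nu}$.

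Consider a family $(U_\nu)$ of non-empty open subsets $U_\nu\subset Y_{\rm sm}(k_\nu)$, one for each place. We call it \textbf{large} if there are a dense open $Y_0\subset Y$ and a closed $Z\subset Y$ of codimension at least $2$ with the following property: for almost all $\nu$, every point of $Y_0(k_\nu)$ which avoids $Z$ modulo $\nu$ lies in $U_\nu$. We call $Z$ an \textbf{exceptional set} for the family. We say that $Y$ satisfies \textbf{(P)} if, for every large family, some point of $Y(k)$ lies in all the $U_\nu$. This is a variant of arithmetic purity, as studied in \cite{CLX19}.

A large family stays large if we shrink finitely many $U_\nu$ to non-empty open subsets, or if we intersect all of them with a dense Zariski open subset. So if $Y$ satisfies (P), the rational points lying in a given large family are Zariski dense.

\begin{lemma}\label{lem:LW}
Let $Y$ and $B$ be projective varieties, with closed subsets $Z_Y$ and $Z_B$. Let $\rho\colon Y\setminus Z_Y\to B\setminus Z_B$ be smooth and surjective with geometrically irreducible fibres. For almost all $\nu$, every point of $B(k_\nu)$ avoiding $Z_B$ modulo $\nu$ lifts to a point of $Y(k_\nu)$ avoiding $Z_Y$ modulo $\nu$.
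\end{lemma}

\begin{proof}
The hypotheses on $\rho$ spread out over $\OO_\nu$ for almost all $\nu$. The Lang--Weil estimates are uniform in families, so for almost all $\nu$ every fibre over the residue field has a rational point. Now apply Hensel's lemma.
\end{proof}

For a hyperbolic quadratic form of rank $10$, let $\LL$ be one of the two components of the variety of totally isotropic subspaces of dimension $5$. It is smooth, projective and $k$-rational of dimension $10$. Its points which contain a given isotropic line, respectively a given totally isotropic plane, form a variety of dimension $6$, respectively $3$.

\begin{lemma}\label{lem:homog}
Projective spaces, smooth quadrics of positive dimension and $\LL$ satisfy {\rm (P)}.
\end{lemma}

\begin{proof}
Let $B$ be one of these varieties, with a large family $(U_\nu)$ and associated sets $B_0$ and $Z$. Then $B$ is $k$-rational, by Hasse--Minkowski in the case of a quadric. Choose $b_0\in B_0(k)$ outside $Z$.

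We claim that there are a group $H$ acting on $B$ and fixing $b_0$, a dense open $H$-orbit $O$, and a morphism $c\colon\PP^1\to B$, such that:
\begin{itemize}
\item $H$ is an open subset of an affine space;
\item $H(K)$ is transitive on $O(K)$ for every field $K\supset k$;
\item $c(0)=b_0$ and $c(\PP^1\setminus\{0\})\subset O$.
\end{itemize}
For a projective space, let $O$ be the complement of a hyperplane through $b_0$. For a quadric, let $O$ be the complement of the tangent hyperplane at $b_0$. In both cases $O$ is an affine space. Take for $H$ its group of translations, and for $c$ an affine line whose point at infinity is $b_0$.

For $\LL$, write $b_0=\Lambda_0$ and identify the quadratic space with $\Lambda_0\oplus\Lambda_0^*$. Let $H$ be the stabiliser of $\Lambda_0$, a semidirect product of $\mathrm{GL}_5$ and a vector group, and let $O=\{\Lambda:\dim\Lambda\cap\Lambda_0=1\}$. Transitivity follows by choosing a hyperbolic basis adapted to $\Lambda_0$ and $\Lambda$. Fix an alternating map $\sigma\colon\Lambda_0\to\Lambda_0^*$ of rank $4$ and let $c(s)$ be the graph of $s\sigma$. Then $c(\infty)=\ker\sigma\oplus\operatorname{im}\sigma$ also lies in $O$. This proves the claim.

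The point $b_0$ lies in $U_\nu$ for all $\nu$ outside a finite set $T$. The pairs $(h,s)$ with $s\ne0$ and $hc(s)\in Z$ form a variety of dimension at most $\dim H-1$. By weak approximation on $H$, we may therefore replace $c$ by a translate which is disjoint from $Z$ and has $c(1)\in U_\nu$ for all $\nu\in T$. There is then a finite set $T'\supset T$ such that $c(s)\in U_\nu$ whenever $\nu\notin T'$, $s\in\PP^1(k_\nu)$ and $c(s)\in B_0$. Choose $s\in k$ with $c(s)\in B_0$, close to $1$ at the places of $T$ and close to $0$ at those of $T'\setminus T$. Then $c(s)$ lies in every $U_\nu$.
\end{proof}

\section{The variety \texorpdfstring{$W$}{W}}\label{sec:W}

Let $f\in k[x]$ be monic and separable of degree $5$. Put $L=k[x]/(f)$ and let $\theta$ be the class of $x$. Fix $\epsilon,b\in L^\times$, put $M=L[y]/(y^2-\epsilon)=L\oplus L\sqrt\epsilon$, and let $N\colon M\to L$ be the norm. Let $P_r\subset L$ be the $k$-span of $1,\theta,\dots,\theta^r$. Euler's identities say that $\Tr_{L/k}(\theta^j/f'(\theta))$ is $0$ for $j\le3$ and $1$ for $j=4$. Hence
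\begin{equation}\label{eq:Euler}
P_r^\perp=P_{3-r}\quad\text{for the pairing }(a,a')\mapsto\Tr_{L/k}\bigl(aa'/f'(\theta)\bigr).
\end{equation}
We define
\[
W=\{z\in\PP(M): bN(z)\in P_1\}\subset\PP^9,
\]
and on $W$ we write $bN(z)=\lambda-\mu\theta$. By \eqref{eq:Euler}, $W$ is cut out by the net of quadratic forms
\[
q_h(z)=\Tr_{L/k}\bigl(hbN(z)/f'(\theta)\bigr),\qquad h\in P_2.
\]
Let $B_h$ be the bilinear form of $q_h$, and let $W^\circ\subset W$ be the open subset where $N(z)$ is invertible.

Over $\bar k$, let $\theta_1,\dots,\theta_5$ be the roots of $f$, and write $a_i$ for the corresponding components of $a\in L\otimes\bar k$. There are coordinates $(z_i,z_i')_{1\le i\le5}$ on $M\otimes\bar k$ in which
\begin{equation}\label{eq:split}
W:\ b_iz_iz_i'=\lambda-\mu\theta_i,\qquad q_h=\sum_i c_ih_iz_iz_i',\qquad c_i=b_i/f'(\theta_i)\neq0.
\end{equation}
A non-zero $h\in P_2\otimes\bar k$ has at most two vanishing components.

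\begin{lemma}\label{lem:W}
The scheme $W$ is a geometrically integral complete intersection of dimension $6$. A geometric point $z$ is singular exactly when $hz=0$ for some non-zero $h\in P_2\otimes\bar k$. The singular locus has dimension at most $1$ and is disjoint from $W^\circ$. The closed subset
\[
Z_W=\{\lambda=\mu=0\}\cup\bigcup_i\{z_i=z_i'=0\}
\]
is defined over $k$ and has codimension $2$.
\end{lemma}

\begin{proof}
The differential of $q_h$ vanishes at $z$ exactly when $hz=0$. In that case three of the pairs $(z_i,z_i')$ vanish. So $\lambda=\mu=0$ and $z_iz_i'=0$ for all $i$, and $z$ lies on one of finitely many lines. Thus $W$ has dimension $6$. It is a complete intersection which is regular in codimension $1$, so over $\bar k$ it is normal and connected, hence integral. The last assertion is read off from \eqref{eq:split}.
\end{proof}

The next two sections prove the following.

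\begin{theorem}\label{thm:W}
If $N_{L/k}(\epsilon)$ is a square, then $W$ satisfies {\rm (P)}.
\end{theorem}

\section{Approximation from a rational point}\label{sec:approx}

\subsection{Projection from a tangent space}
Let $Y\subset\PP^{n-1}$ be a geometrically integral complete intersection of $R\geq2$ quadrics, and let $p\in Y_{\rm sm}(k)$. In suitable coordinates $p=(1:0:\dots:0)$, and the quadrics are
\[
X_0X_j+Q_j(X_1,\dots,X_R,y),\qquad 1\le j\le R,
\]
where $y$ stands for the remaining $n-R-1$ variables. Let $\rho=(X_1:\dots:X_R)$, a morphism from an open subset of $Y$ to $\PP^{R-1}$. For $u\in\PP^{R-1}$, let $Y_u\subset\PP^{n-R-1}$ be the scheme of points $(w:y)$ such that
\[
Q_j(wu,y)=u_jQ(w,y)\quad\text{for all }j,
\]
for some scalar $Q(w,y)$. It is cut out by $R-1$ quadrics. More intrinsically, $u$ determines a subsystem of $R-1$ quadrics. We restrict these to their common tangent space at $p$, and pass to the quotient by $p$.

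Let $F\subset Y_u$ be given by $w=Q=0$. It is isomorphic to the scheme $\{Q_j(0,y)=0\text{ for all }j\}$ of lines on $Y$ through $p$. The formula
\[
\varphi_u(w:y)=(-Q(w,y):w^2u:wy)
\]
defines a morphism $\varphi_u\colon Y_u\setminus F\to Y$. It identifies $Y_u\setminus\{w=0\}$ with $\rho^{-1}(u)$, and it sends the other points to $p$.

We say that $p$ is \textbf{good} if the following hold:
\begin{enumerate}[label=(\roman*)]
\item for $u$ outside a closed subset of codimension at least $2$, the scheme $Y_u$ is geometrically integral of dimension $n-2R$;
\item $\dim F\le n-2R-2$;
\item $Y_u$ satisfies (P) for all $k$-points $u$ of a dense open subset of $\PP^{R-1}$.
\end{enumerate}
In (i), $Y_u$ is a reduced complete intersection of quadrics, so it does not lie in $\{w=0\}$.

\begin{lemma}\label{lem:tangent}
Let $Y^*\subset Y_{\rm sm}$ be open. If $Y^*(k)$ is non-empty and consists of good points, then $Y$ satisfies {\rm (P)}.
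\end{lemma}

\begin{proof}
We first show that, if $p$ is good, every large family $(U_\nu)$ whose exceptional set $Z$ does not contain $p$ has a rational point. Shrink $Y_0$ so that $\rho$ is defined and smooth on it, and replace $U_\nu$ by $U_\nu\cap Y_0(k_\nu)$.

The family $(\rho(U_\nu))$ on $\PP^{R-1}$ is large. Indeed, the points $u$ as in (i) with $\rho^{-1}(u)\subset Z$ form a set of dimension at most $\dim Z-(n-2R)\le R-3$. Since $Y$ is Cohen--Macaulay, $\rho$ is flat along the fibres in (i). So, outside a closed subset $Z'\subset\PP^{R-1}$ of codimension at least $2$, the smooth locus of $\rho$ on $Y\setminus Z$ has non-empty, geometrically irreducible fibres. By Lemma~\ref{lem:LW}, for almost all $\nu$, every $u\in\rho(Y_0)(k_\nu)$ avoiding $Z'$ modulo $\nu$ has a smooth point in its fibre which avoids $Z$ modulo $\nu$. Moving this point slightly within the fibre, we may take it in $Y_0$. It then lies in $U_\nu$.

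By Lemma~\ref{lem:homog} there is a point $u\in\PP^{R-1}(k)$ in all the sets $\rho(U_\nu)$. We may take it general. Then $Y_u$ is geometrically integral and satisfies (P), and $Z\cap\rho^{-1}(u)$ has codimension at least $2$ in $\rho^{-1}(u)$.

As $p\notin Z$, the set $\varphi_u^{-1}(Z)$ does not meet $\{w=0\}$. By (ii), the closed set $Z''=F\cup\varphi_u^{-1}(Z)$ therefore has codimension at least $2$ in $Y_u$. The morphism $\varphi_u\colon Y_u\setminus Z''\to Y\setminus Z$ spreads out. So, for almost all $\nu$, it sends points avoiding $Z''$ modulo $\nu$ to points avoiding $Z$ modulo $\nu$. Hence the sets $U_\nu\cap\rho^{-1}(u)$ form a large family on $Y_u$, and this family contains a rational point.

Now let $Z$ be the exceptional set of an arbitrary large family. The sets $(Y^*\setminus Z)(k_\nu)$ form a large family with empty exceptional set. By what we have proved, there is a rational point of $Y^*$ outside $Z$. We apply the same argument at this new point.
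\end{proof}

\begin{proposition}\label{prop:two}
Let $Y\subset\PP^{n-1}$, with $n\ge7$, be defined by a pencil of quadrics with a non-degenerate member. Suppose that over $\bar k$ every member has rank at least $6$. If $Y$ has a smooth $k$-point, then it satisfies {\rm (P)}. In particular, every smooth complete intersection of two quadrics in $\PP^6$ satisfies {\rm (P)}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:integral}, $Y$ is a geometrically integral complete intersection. We check that every smooth $k$-point $p$ is good. The scheme $Y_u$ is the quadric induced on $p^\perp/p$ by a member of the pencil. It has rank at least $4$, and it is smooth when the member is non-degenerate. This gives (i), and (iii) follows from Lemma~\ref{lem:homog}.

Restriction to a subspace of codimension $2$ lowers the rank by at most $4$. So no non-trivial combination of the two forms defining $F$ vanishes, and some combination has rank at least $3$. The two forms are thus coprime, which gives (ii).

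For the last statement, a large family on $Y$ provides points everywhere locally, and so a rational point by Theorem~\ref{thm:Tian}(2).
\end{proof}

\subsection{The case of $W$}

\begin{proposition}\label{prop:approx}
If $W^\circ(k)\ne\varnothing$, then $W$ satisfies {\rm (P)}.
\end{proposition}

\begin{proof}
We show that every $p\in W^\circ(k)$ is good. Dividing $z$ by $p$ and replacing $b$ by $bN(p)$, we may assume that $p=1$. For the geometric assertions we work over $\bar k$. A point $u\in\PP^2$ corresponds to a two-dimensional subspace $\Pi\subset P_2$. The scheme $Y_u$ is defined by the forms $q_h$, for $h\in\Pi$, on the seven-dimensional space $T/\langle1\rangle$, where
\[
T=\{z:B_h(1,z)=0\text{ for all }h\in\Pi\}.
\]

\emph{Condition (i).} Exclude the five subspaces $\Pi=\{h:h_i=0\}$, and let $h\in\Pi$ be non-zero. If no component of $h$ vanishes, then $q_h$ has rank at least $6$ on $T$. If exactly one vanishes, the rank is at least $4$. Suppose that $h_i=h_j=0$ with $i\ne j$. Then $q_h$ has rank $6$, and it has rank $4$ on the hyperplane $B_h(1,z)=0$, which contains its radical. Complete $h$ to a basis $h,h'$ of $\Pi$. As $h'_i\ne0$, the linear form $B_{h'}(1,\cdot)$ is non-zero on that radical. So $q_h$ has rank $4$ on $T$ as well. Lemma~\ref{lem:integral} now gives (i).

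\emph{Condition (ii).} Write $z=\alpha+\alpha'\sqrt\epsilon$. By \eqref{eq:Euler}, the tangent space to $W$ at $1$ is given by $b\alpha\in P_1$. In its quotient by $\langle1\rangle$, the vectors with $\alpha=0$ form a hyperplane. This hyperplane meets $F$ in the scheme $\{\alpha': b\epsilon\alpha'^2\in P_1\}$, which is finite over $\PP(P_1)$ and so is a curve. Thus $\dim F\le2$.

\emph{Condition (iii).} By Proposition~\ref{prop:two}, it is enough to show that $Y_u$ is smooth for general $\Pi$. We have $T=T_0\oplus L\sqrt\epsilon$, where
\[
T_0=\Bigl\{\alpha:\sum_ic_ih_i\alpha_i=0\text{ for all }h\in\Pi\Bigr\}
\]
has dimension $3$ for every $\Pi$. Up to a constant, the characteristic polynomial of $Y_u$ is
\[
h\longmapsto h_1h_2h_3h_4h_5\cdot\delta_\Pi(h),
\]
where the binary quadratic form $\delta_\Pi$ is the determinant of $q_h$ on $T_0/\langle1\rangle$. We have $\delta_\Pi(h)=0$ exactly when $h\alpha\in\Pi$ for some non-constant $\alpha\in T_0$.

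Suppose that $\Pi$ is not one of the five excluded subspaces, and that $h\in\Pi$ has exactly one vanishing component $h_i$. Then $\delta_\Pi(h)\ne0$. Indeed, if $h\alpha\in\Pi$, then $h\alpha=ah$ for a scalar $a$, since both vanish at $i$. So $\alpha-a$ is supported at $i$. It lies in $T_0$, and hence it is zero.

For general $\Pi$, no non-zero member has two vanishing components. Then $h_1\cdots h_5$ has five distinct roots, and none of them is a root of $\delta_\Pi$. It remains to find one $\Pi$ for which $\delta_\Pi$ is separable. Take $\Pi$ spanned by
\[
h=(\theta-\theta_1)(\theta-\theta_2),\qquad h'=(\theta-\theta_3)(\theta-\theta_4).
\]
There is a non-zero $\alpha\in T_0$ supported on $\{1,2\}$, and it satisfies $h\alpha=0$. So $\delta_\Pi(h)=0$, and similarly $\delta_\Pi(h')=0$. The member of $\Pi$ whose fifth component vanishes has no other vanishing component, so $\delta_\Pi$ is not identically zero. It therefore has two distinct roots.
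\end{proof}

\section{Existence of a rational point}\label{sec:exist}

Throughout this section $N_{L/k}(\epsilon)$ is a square.

\subsection{A hyperbolic quadric containing $W$}

\begin{lemma}\label{lem:hyp}
There is an invertible $g\in P_2$ such that $q_g$ is hyperbolic.
\end{lemma}

\begin{proof}
Choose $\eta\in\epsilon L^{\times2}$ which generates $L$, and let $E$ be its characteristic polynomial. Write $z=\alpha+\alpha'\sqrt\eta$ and consider
\[
\phi(z)=\Tr_{L/k}\bigl(N(z)/E'(\eta)\bigr)=\Tr_{L/k}\bigl((\alpha^2-\eta\alpha'^2)/E'(\eta)\bigr).
\]
By Euler's identities for $\eta$, the vectors with $\alpha,\alpha'\in k+k\eta$ form a totally isotropic subspace of dimension $4$. The determinant of $\phi$ is $-N_{L/k}(\eta)$ modulo squares, which is $-1$ modulo squares. Hence $\phi$ is hyperbolic.

Put $b'=f'(\theta)/(bE'(\eta))$. By \eqref{eq:Euler}, the condition $b'N(\zeta)\in P_2$ defines an intersection of two quadrics $Y\subset\PP(M)$. Its pencil has a non-degenerate member, and every member has rank at least $8$. Its singular points are the ten coordinate points in \eqref{eq:split}. Choose a hyperplane over $k$ which misses them. Since $k$ is a $C_2$ field \cite{Lan52}, two quadratic forms in nine variables have a common non-trivial zero. So $Y$ has a smooth $k$-point.

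By Proposition~\ref{prop:two}, $Y(k)$ is Zariski dense. Choose $\zeta\in Y(k)$ with $N(\zeta)$ invertible, and put $g=b'N(\zeta)$. Then $q_g(z)=\phi(\zeta z)$.
\end{proof}

\subsection{The family of quartic del Pezzo surfaces}
Fix such a $g$, and let $\LL$ be one family of maximal totally isotropic subspaces of $q_g$. For $\Lambda\in\LL$ put
\[
S_\Lambda=W\cap\PP(\Lambda)\subset\PP^4.
\]
This scheme is defined by the pencil of forms $q_h|_\Lambda$, for $h\in P_2/\langle g\rangle$.

\begin{lemma}\label{lem:sections}
For general $\Lambda$, the scheme $S_\Lambda$ is a smooth surface. It is a geometrically integral surface for all $\Lambda$ outside a closed subset of codimension at least $2$.
\end{lemma}

\begin{proof}
We work over $\bar k$. Let $\Sigma$ be the closed set of pairs $(z,\Lambda)$ such that $z\in S_\Lambda$ and the two equations of $S_\Lambda$ have dependent differentials at $z$. We claim that $\dim\Sigma\le9$. The pairs with $z$ singular on $W$ form a set of dimension at most $1+6$.

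Let $z$ be smooth on $W$. We have $B_h(z,\cdot)=B_g(hz/g,\cdot)$ and $\Lambda^\perp=\Lambda$. So $(z,\Lambda)\in\Sigma$ exactly when $\Lambda$ contains both $z$ and $hz/g$, for some $h\in P_2\setminus\langle g\rangle$. These two vectors are independent by Lemma~\ref{lem:W}. They span a totally isotropic plane exactly when $h$ is a zero of the binary quadratic form
\[
\psi_z(h)=q_g(hz/g)=\Tr\Bigl(\frac{h^2}{g}\cdot\frac{bN(z)}{f'(\theta)}\Bigr)\quad\text{on }P_2/\langle g\rangle.
\]
Each such plane lies in a three-dimensional family of subspaces $\Lambda$.

On the cone over $W$, the function $bN(z)$ takes every value in $P_1$. If $\psi_z$ vanished for all $z$, then \eqref{eq:Euler} would give $h^2\in gP_2$ for all $h\in P_2$. This is impossible, since these squares span $L$. So the points with $\psi_z=0$ form a set of dimension at most $5$. They contribute at most $5+1+3$ to the dimension of $\Sigma$, and the other smooth points contribute at most $6+0+3$. This proves the claim.

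As $\dim\LL=10$, the general fibre of $\Sigma\to\LL$ is empty, and the fibres are finite outside a closed subset of dimension at most $8$. When the fibre is finite, $S_\Lambda$ is a complete intersection surface with isolated singularities. It is then normal and connected, hence integral.
\end{proof}

\begin{lemma}\label{lem:irred}
The characteristic polynomial of the generic surface $S_\Lambda$ is irreducible over $\bar k(\LL)$.
\end{lemma}

\begin{proof}
Rescale the coordinates in \eqref{eq:split} so that $q_g=\sum z_iz_i'$. Exchanging $z_5$ and $z_5'$ if necessary, we may assume that the graphs $z'=\sigma z$ of the alternating matrices $\sigma$ form a dense open subset of $\LL$. On such a graph,
\[
q_h=\sum_{i<j}\ell_{ij}(h)\,\sigma_{ij}z_iz_j,\qquad \ell_{ij}(h)=\frac{h_i}{g_i}-\frac{h_j}{g_j}.
\]
Each $\ell_{ij}$ is a non-zero linear form on $P_2/\langle g\rangle$. Let $D(x_{ij})$ be the determinant of the generic symmetric $5\times5$ matrix with zero diagonal. Up to a constant, the characteristic polynomial is $D(\ell_{ij}(h)\sigma_{ij})$.

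The polynomial $D$ is irreducible. Indeed, it is a quadratic form in $x_{15},\dots,x_{45}$, whose matrix is minus the adjugate of the upper $4\times4$ block. This form has rank $4$. Its diagonal coefficients are $-2x_{23}x_{24}x_{34}$ and its three analogues, and these have no common factor.

It follows that $D(\ell_{ij}(h)\sigma_{ij})$ is irreducible as a polynomial in $\sigma$ over the field of rational functions in $h$. By Gauss's lemma it remains to exclude a factor depending only on $h$. Let $h\in P_2\setminus\langle g\rangle$. No three of the ratios $h_i/g_i$ are equal. So the pairs $\{i,j\}$ with $\ell_{ij}(h)=0$ are disjoint, and some pentagon on the vertices $1,\dots,5$ has none of them as an edge. The product of the $\sigma_{ij}$ along this pentagon occurs with coefficient $2\prod\ell_{ij}(h)\neq0$. Hence there is no such factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}
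We may assume that $W$ carries a large family, so that $W^\circ(k_\nu)\neq\varnothing$ for all $\nu$. By Proposition~\ref{prop:approx}, it is enough to show that $W^\circ(k)\ne\varnothing$.

Let $\mathcal I=\{(z,\Lambda):z\in S_\Lambda\}$. By Witt's theorem, $\mathcal I\to W$ is smooth with geometrically integral fibres and is surjective on $k_\nu$-points. So $\mathcal I$ is geometrically integral, and its $k_\nu$-points are Zariski dense. It surjects onto $\LL$. By Lemma~\ref{lem:sections}, there is a dense open $\LL_0\subset\LL$ over which $S_\Lambda$ is a smooth surface meeting $W^\circ$. The sets
\[
U_\nu=\{\Lambda\in\LL_0(k_\nu):S_\Lambda(k_\nu)\ne\varnothing\}
\]
are therefore open and non-empty. They form a large family, by Lemma~\ref{lem:sections} and by Lemma~\ref{lem:LW} applied to the smooth locus of $\mathcal I\to\LL$.

By Lemma~\ref{lem:irred} and Hilbert's irreducibility theorem, there is a $\Lambda_1\in\LL_0(k)$ with irreducible characteristic polynomial. The Galois group of this quintic contains a $5$-cycle. By Chebotarev's theorem, the quintic stays irreducible over $k_\nu$ for infinitely many $\nu$. Choose one such place with $\Lambda_1\in U_\nu$. Shrink this $U_\nu$ to a neighbourhood of $\Lambda_1$ on which the characteristic polynomial is irreducible over $k_\nu$.

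By Lemma~\ref{lem:homog}, some $\Lambda\in\LL(k)$ lies in all the $U_\nu$. Then $S_\Lambda$ is an everywhere locally soluble quartic del Pezzo surface with irreducible characteristic polynomial. By Theorem~\ref{thm:Tian}(1) its rational points are Zariski dense, so one of them lies in $W^\circ$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Split values}
Let $\mathcal M$ be a set of separable closed points of $\A^1$, of total degree $d\le5$. For $m\in\mathcal M$, let $\theta_m\in k(m)$ be the value of the coordinate $x$, and let $\epsilon_m\in k(m)^\times$. A subset $I\subset\mathcal M$ is \textbf{admissible} if $\prod_{m\in I}N_{k(m)/k}(\epsilon_m)$ is a square. In that case the class
\[
\mathcal A_I=\sum_{m\in I}\Cor_{k(m)/k}(\epsilon_m,x-\theta_m)\in\Br k(x)
\]
has residue $\epsilon_m$ at each $m\in I$, and it is unramified elsewhere on $\PP^1$. We call $x\in k_\nu$ a \textbf{split value at $\nu$} if $\epsilon_m$ is a square in $k(m)_w$ for every $m\in\mathcal M$ and every place $w\mid\nu$ of $k(m)$ with $w(x-\theta_m)>0$.

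The following is the function field analogue, for these data, of the conjecture on split values in \cite[\S9]{HW16}.

\begin{proposition}\label{prop:split}
If $d=5$, assume that $\mathcal M$ is admissible. Let $S$ be a non-empty finite set of places outside which the $\theta_m$ are integral. For $\nu\in S$ let $x_\nu\in(\A^1\setminus\mathcal M)(k_\nu)$, and suppose that
\begin{equation}\label{eq:rec}
\sum_{\nu\in S}\inv_\nu\mathcal A_I(x_\nu)=0\qquad\text{for every admissible }I.
\end{equation}
Then there is an $x\in k$, arbitrarily close to $x_\nu$ for $\nu\in S$, which is a split value at every $\nu\notin S$.
\end{proposition}

\begin{proof}
We first reduce to $d=5$. If $d<5$, adjoin to $\mathcal M$ new $S$-integral rational points, different from the $x_\nu$, until the degree is $5$. Attach the class $\epsilon_0=\prod_m N_{k(m)/k}(\epsilon_m)$ to one of them, say $\theta_0$, and the class $1$ to the others. The enlarged set is admissible. Each of its admissible subsets either omits $\theta_0$ or is the complement of one which does. So the only new condition in \eqref{eq:rec} is the one for the whole set.

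If that condition fails, then $\epsilon_0$ is not a square. Choose $\nu\notin S$ at which $\epsilon_0$ is a non-square unit, and above which the old $\epsilon_m$ and $\theta_0-\theta_m$ are units. Add $\nu$ to $S$, and choose $x_\nu$ so that $x_\nu-\theta_0$ is a uniformiser. This repairs the new condition and preserves the old ones. Any $x$ close to $x_\nu$ is a split value at $\nu$ for the old data. We may thus assume that $d=5$.

Put $L=\prod k(m)$, with $\theta=(\theta_m)$ and $\epsilon=(\epsilon_m)$. Given $a=(a_\nu)\in\bigoplus_\nu k_\nu^\times$, define an id\`ele $\xi$ of $L$ by
\[
\xi_\nu=a_\nu(x_\nu-\theta)\quad(\nu\in S),\qquad \xi_\nu=a_\nu\quad(\nu\notin S).
\]
Consider the vector in $\F_2^{\mathcal M}$ whose entry at $m$ is $\sum_w\inv_w(\epsilon_m,\xi_w)$, summed over the places of $k(m)$. It is the sum of its value at $a=1$ and the vector
\[
\Bigl(\sum_\nu\inv_\nu\bigl(N_{k(m)/k}(\epsilon_m),a_\nu\bigr)\Bigr)_m.
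\]
An element of $k$ which is everywhere locally a square is a square. So, as $a$ varies, the latter vectors fill the annihilator of the indicator functions of the admissible sets. By \eqref{eq:rec}, the value at $a=1$ lies in this annihilator. We can therefore choose $a$ so that all entries vanish. By class field theory there is then a $b\in L^\times$ such that
\[
\xi_\nu\in bN\bigl((M\otimes k_\nu)^\times\bigr)\quad\text{for all }\nu.
\]

Form the variety $W$ with this $b$, and let $W_0\subset W^\circ$ be the open subset where $\mu\ne0$. For $\nu\in S$, let $U_\nu$ be the set of points of $W_0(k_\nu)$ with $\lambda/\mu$ in a given neighbourhood of $x_\nu$. It is non-empty by the choice of $b$. For $\nu\notin S$, let $U_\nu$ be the open set of points of $W_0(k_\nu)$ at which $\lambda/\mu$ is a split value. It is also non-empty. Indeed, if $x\in k_\nu$ is not integral, then $x$ is a split value and $1-\theta/x$ is a square, so $a_\nu(1-\theta/x)$ has the form $bN(z)$.

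This family is large, with exceptional set $Z_W$. To see this, let $\nu$ lie outside a suitable finite set, and let $z\in W_0(k_\nu)$ be a primitive vector avoiding $Z_W$ modulo $\nu$. Then $(\lambda,\mu)$ is primitive. If $w(\lambda/\mu-\theta_m)>0$, then the component of $z$ at $w$ reduces to a non-zero vector of norm zero. Hence $\epsilon_m$ is a square modulo $w$, and so it is a square in $k(m)_w$.

By Theorem~\ref{thm:W}, some rational point lies in all the $U_\nu$. We take $x=\lambda/\mu$.
\end{proof}

\subsection{Rational fibres}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the coordinate so that the fibre at infinity is smooth, and let $\mathcal M$ be the set of points with non-split fibre. Let $I$ be admissible and $m\in I$. Along a component of $V_m$ of multiplicity $e$, the class $\pi^*\mathcal A_I$ has residue $\epsilon_m^e$, which is a square by hypothesis. By purity, $\pi^*\mathcal A_I\in\Br V$.

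For almost all $\nu$, the fibre $V_x$ has a $k_\nu$-point whenever $x\in k_\nu$ is a split value at $\nu$. To prove this, spread out the smooth locus of $\pi$. For each of the finitely many singular fibres, spread out also a smooth geometrically integral open subscheme. This is defined over the residue field of the base point if the fibre is split, and over $k(m)(\sqrt{\epsilon_m})$ if it lies over $m\in\mathcal M$. For almost all $\nu$, the fibre over the reduction of a split value then has a smooth geometrically integral open subscheme over the residue field. The Lang--Weil estimates and Hensel's lemma give the required point.

Let $(P_\nu)\in V(\A_k)^{\Br}$, and let $S$ be a non-empty finite set of places. Enlarge $S$ so that, outside $S$, the previous paragraph applies, the $\theta_m$ are integral, and the classes $\pi^*\mathcal A_I$ vanish on $V(k_\nu)$. Brauer evaluation is locally constant, so we may move the points $P_\nu$ with $\nu\in S$ into smooth fibres over $\A^1\setminus\mathcal M$. The points $x_\nu=\pi(P_\nu)$ satisfy \eqref{eq:rec}.

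Let $x\in k$ be given by Proposition~\ref{prop:split}. If $x$ is close enough to the $x_\nu$, then $V_x$ is smooth and has points close to $P_\nu$ for $\nu\in S$. It has points at all other places because $x$ is a split value there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SB}]
Choose the coordinate so that $\beta$ is unramified at infinity. Let $\mathcal M$ be its ramification locus, with residues $\epsilon_m$. By Faddeev's exact sequence \cite[\S1.5]{CTS21}, the set $\mathcal M$ is admissible and $\beta=\gamma+\mathcal A_{\mathcal M}$ for some $\gamma\in\Br k$. Since $\beta$ vanishes on $V$, its residues along the components of the fibres vanish. So the pullback of each $\mathcal A_I$ lies in $\Br V$.

Given a point of $V(\A_k)^{\Br}$, we argue as above, with $S$ so large that $\gamma$ is trivial and the $\epsilon_m$ are units outside $S$. We obtain $x\in k$ with smooth fibre such that $\inv_\nu\beta(x)=0$ for $\nu\in S$.

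Let $\nu\notin S$. If $x$ is integral at $\nu$, then each symbol $(\epsilon_m,x-\theta_m)$ vanishes at every $w\mid\nu$: either both entries are units, or the first is a square. If $x$ is not integral, then $x-\theta_m$ equals $x$ modulo squares, and $\mathcal A_{\mathcal M}(x)$ vanishes at $\nu$ because $\mathcal M$ is admissible. Hence $\beta(x)=0$. So $V_x$ is a projective space, and it satisfies weak approximation.

We used only orthogonality to the classes $\mathcal A_I$. If $\mathcal M$ has at most one element, these become constant on $V$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dP4}]
The variety $\G$ is smooth and projective. Its generic fibre over $\PP^1$ is the Severi--Brauer threefold of the even Clifford algebra of the generic quadric in the pencil; see \cite[\S\S4--5]{CV23}. This algebra has order dividing $2$, and it is ramified only at roots of the characteristic polynomial, a separable quintic. So Corollary~\ref{cor:SB} applies.

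The surface $X$ has a point of degree at most $2$ exactly when $\G$ has a rational point \cite[Lemma~3.1]{NSSZ}. By \cite[Theorem~1.2]{CV23} this holds over every $k_\nu$, so $\G(\A_k)\neq\varnothing$. The final assertion now follows from that of Corollary~\ref{cor:SB}.
\end{proof}

\section{Where the construction stops}\label{sec:limits}

The only properties of function fields which do not carry over directly to number fields are Theorem~\ref{thm:Tian} and the $C_2$ property used in Lemma~\ref{lem:hyp}.

\begin{theorem}\label{thm:nf}
Assume that the $2$-primary part of the Tate--Shafarevich group is finite for Jacobians of curves of genus $2$ over number fields. Then Theorem~\ref{thm:main} and Corollaries~\ref{cor:SB} and~\ref{cor:dP4} hold over every totally imaginary number field.
\end{theorem}

\begin{proof}
Over such a field, two quadratic forms in nine variables have a common non-trivial zero \cite{CTSSD87}. Smooth intersections of two quadrics in $\PP^6$ satisfy the Hasse principle by Wei's theorem \cite[Theorem~1.1]{Wei26}. Under our assumption, quartic del Pezzo surfaces with irreducible characteristic polynomial satisfy the Hasse principle by the theorem of Morgan and Skorobogatov \cite{MS26}. With these replacements, and with the archimedean places included in $S$, the proofs are unchanged.
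\end{proof}

Both numerical hypotheses of Theorem~\ref{thm:main} come from Section~\ref{sec:exist}. Every non-degenerate form $q_h$ has signed discriminant $N_{L/k}(\epsilon)$. So if this is not a square, no member of the net is hyperbolic. In that case Proposition~\ref{prop:approx} still holds, but we cannot produce the first rational point. In rank six, $W$ is an intersection of four quadrics in $\PP^{11}$, and a maximal linear subspace of one of them cuts out an intersection of three quadrics in $\PP^5$. This is in general a K3 surface, for which no analogue of Theorem~\ref{thm:Tian} is known.

\end{document}
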